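\documentclass[reprint,amsmath,amssymb,aps,prl,floatfix]{revtex4-1}
\usepackage{bm}
\newcommand{\YSO}{Y$_2$SiO$_5$}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Stark Echo Recycling for Quantum Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Echo memories that use the natural inhomogeneous line of a crystal need no
spectral preparation, but reabsorption limits their efficiency to 54\% unless
a cavity or backward retrieval is used. Here we show theoretically that
neither is necessary. The Stark Echo Modulation Memory sequence is repeated
$N$ times, and position dependent Stark phases make the intermediate echoes
carry the stored excitation towards the exit face. We determine the highest
efficiency of such sequences exactly, for every $N$, and give phases that
reach it. It is 71\% for $N=2$, 91\% for $N=8$, and tends to one as
$1-0.78/N$. All temporal modes are processed together and, with ideal pulses,
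no noise is added. Three electrode pairs and two polarity reversals already
give 66\%.
\end{abstract}

\maketitle

Quantum networks require memories that return photons efficiently and without
noise \cite{Kimble}. In rare earth doped crystals, the simplest way to recall
an absorbed pulse is to rephase the inhomogeneous line with $\pi$ pulses. One
pulse gives an echo in an amplifying medium, which is too noisy
\cite{Ruggiero}. Two pulses can be used if the first echo is silenced, by a
field gradient \cite{McAuslan}, by phase mismatch \cite{Damon}, or by the
opposite Stark shifts of ions related by inversion. The last method is the
Stark Echo Modulation Memory (SEMM) of Arcangeli, Ferrier and Goldner
\cite{SEMM}, which needs neither spectral tailoring nor spatial phase
matching. In a single pass through an optical depth $d$, however, all these
protocols have the efficiency $d^2e^{-d}\le4/e^2\approx54\%$
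\cite{Sangouard,McAuslan}, as does the four level noiseless echo
\cite{Ma}. The input is stored near the entrance, and its echo is reabsorbed
on the way out.

Three ways around this limit are known. An impedance matched cavity
\cite{AfzeliusSimon,Moiseev} is the solution proposed for SEMM, and has
recently given 90\% with an atomic frequency comb (AFC) \cite{Sun}. It
restricts the bandwidth, and an inverted ensemble brings it to the oscillation
threshold \cite{Hanamura}. Backward retrieval \cite{Sangouard,Damon}, now
demonstrated in a four level version of SEMM \cite{Xu}, requires phase matched
control beams. Finally, a reversible longitudinal frequency gradient allows
efficient forward emission \cite{Hetet,Zhang,Yeh}, but it has to act on narrow
lines, which in crystals are obtained by spectral tailoring.

Here we propose a protocol that approaches unit efficiency with none of these
resources. It rests on the fact that a reabsorbed echo is not lost: it is
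stored again, deeper in the crystal, and can be rephased. The gradient schemes
are the closest earlier work, since they also make the atomic phase depend on
position. In our case the line is left unmodified, and the phases control the
interference between successive echoes. In the following, we first show that
the repeated sequence is noise free. We then obtain its exact optimal
efficiency, describe a version with three electrode pairs, and discuss
imperfections. Complete proofs are given in the supplemental material.

We consider a single forward mode crossing a crystal whose line is flat over
the signal bandwidth. The position $z\in[0,d]$ is measured in units of optical
depth. The ensemble is weakly excited, the pulses are ideal, and the sequence
is short compared to $T_1$ and $T_2$. The ions form four equal subgroups
$\sigma,\tau=\pm1$, shifted by $\sigma k_1E_1+\tau k_2E_2$ in two electric
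fields $E_1$ and $E_2$. This is the case for a $C_1$ site in a $C_{2h}$ crystal
such as \YSO{} \cite{Graf}, with $E_1$ perpendicular and $E_2$ parallel to the
$b$ axis. Indeed, the four symmetry operations give all sign combinations of
the two dipole components, which we assume to be nonzero. The subgroups couple
equally to light polarized along or perpendicular to $b$.

The input arrives between times $0$ and $T$, and $\pi$ pulses collinear with it
are applied at $T,2T,\dots,2NT$. This defines $N+1$ ground state windows
$n=0,\dots,N$, separated by inverted ones. An input at $t_0$ rephases in window
$n$ at $t_0+2nT$. The Stark pulses are applied in short guard intervals next to
the $\pi$ pulses. The field $E_2$ is uniform and is used as in SEMM: it adds a
phase $\tau\pi/2$ before each inverted window and removes it afterwards. The
field $E_1$ is applied by electrodes segmented along $z$, and sets the phase
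accumulated in window $n$ to $\sigma\theta_n(z)$. The memory output is the echo
in window $N$. Light leaving the crystal earlier is counted as lost.

Only the combinations of coherences that are even in $\tau$ radiate in the
ground state windows, and only the odd ones radiate in the inverted windows,
whatever the $\theta_n$. The signal is therefore never amplified, and amplified
spontaneous emission (ASE) is never rephased into the output. For every
temporal mode, the echo amplitudes obey
\begin{equation}
\frac{\dd a_n}{\dd z}=-\frac{a_n}{2}-\sum_{m<n}\cos(\theta_n-\theta_m)\,a_m,
\label{prop}
\end{equation}
with $a_n(0)=\delta_{n0}$. The memory is a pure loss channel,
\begin{equation}
\hat a_{\rm out}=A\,\hat a_{\rm in}+\sqrt{1-A^2}\,\hat a_{\rm vac},
\qquad A=a_N(d),
\label{channel}
\end{equation}
of efficiency $\eta=A^2$. SEMM is the case $N=1$.

We now state the main result. Let $\zeta$ be the smallest zero of the Laguerre
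polynomial $L_N$. For every $N\ge1$, the maximum of $\eta$ over all optical
depths and all phases is
\begin{equation}
\boxed{\;\eta_N=\Lambda_N^2,\quad
\Lambda_N=1-\int_0^{\zeta}e^{-z}L_N(z)^2\,\dd z,\;}
\label{main}
\end{equation}
and it is reached at the optical depth
\begin{equation}
d_N=2\zeta-2\ln L_{N-1}(\zeta).
\label{depth}
\end{equation}
More subgroups, or arbitrary local unitary operations between subgroups, cannot
improve on $\eta_N$. For $N=1$, Eqs.~(\ref{main}) and (\ref{depth}) give the
usual $4/e^2$ at $d=2$. One more cycle gives
$\eta_2=(10-6\sqrt2)^2e^{2\sqrt2-4}\approx71.1\%$. Other values are listed in
Table~\ref{tab}. Since $L_N(x/N)\to J_0(2\sqrt x)$ uniformly on bounded sets
\cite{Szego}, we have for large $N$
\begin{equation}
1-\eta_N\sim\frac{j_0^2\,J_1(j_0)^2}{2N}\approx\frac{0.779}{N},
\end{equation}
where $j_0$ is the first zero of the Bessel function $J_0$. The depth $d_N$
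grows only as $2\ln N$.

\begin{table}
\caption{Highest forward efficiency and corresponding optical depth for $N$
cycles, from Eqs.~(\ref{main}) and (\ref{depth}). The first row is SEMM without
a cavity.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{cccc}
$N$ & $\zeta$ & $d_N$ & $\eta_N$ (\%)\\
1 & 1 & 2 & 54.1\\
2 & 0.5858 & 2.93 & 71.1\\
3 & 0.4158 & 3.57 & 78.9\\
4 & 0.3225 & 4.04 & 83.4\\
5 & 0.2636 & 4.43 & 86.3\\
8 & 0.1703 & 5.27 & 91.0\\
10 & 0.1378 & 5.69 & 92.7
\end{tabular}
\end{ruledtabular}
\end{table}

The optimal phases follow from a geometric picture. Let
$b_n=\sum_{m\le n}a_me^{i\theta_m}$. Then $\rho_n=|b_n|^2$ is the density of
excitation left after window $n$, $I_n=a_n^2$ is the echo intensity, and
Eq.~(\ref{prop}) gives
\begin{equation}
\dd I_n/\dd z=\rho_{n-1}-\rho_n,\qquad\rho_{-1}=0.
\label{cons}
\end{equation}
Because $b_n=b_{n-1}+a_ne^{i\theta_n}$, we also have
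\begin{equation}
(\sqrt{\rho_{n-1}}-\sqrt{\rho_n})^2\le I_n\le
(\sqrt{\rho_{n-1}}+\sqrt{\rho_n})^2.
\label{tri}
\end{equation}
Conversely, take functions that satisfy Eqs.~(\ref{cons}) and (\ref{tri}) with
$I_n>0$, and $\rho_n>0$ for $0\le n<N$. Choose $\theta_0=0$ and, successively,
\begin{equation}
\theta_n=\arg b_{n-1}+\arccos
\frac{\rho_n-\rho_{n-1}-I_n}{2\sqrt{I_n\rho_{n-1}}}.
\label{phase}
\end{equation}
Then $a_n=\sqrt{I_n}$ solves Eq.~(\ref{prop}). The total intensity
$\sum_nI_n$ is conserved wherever $\rho_N=0$, that is, wherever the polygon
with sides $a_ne^{i\theta_n}$ closes.

At the entrance the polygon has a single side and cannot close. We therefore
start with a slab $0\le z\le\zeta$ in which $\theta_0=0$ and $\theta_n=\pi$ for
$n\ge1$. Up to signs, Eq.~(\ref{prop}) is then the known recursion for the
echoes of an ideal comb \cite{Bonarota}, and
\begin{equation}
b_n=e^{-z/2}L_n(z),\quad a_n=e^{-z/2}[L_{n-1}(z)-L_n(z)],
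\label{lag}
\end{equation}
with $L_{-1}$ replaced by $2$ so that $a_0=e^{-z/2}$. This slab transmits a
total intensity $\Lambda_N$, and the polygon closes exactly at $z=\zeta$. In
the next slab, $\zeta\le z\le d_N/2$, we keep it closed and move the light to
later windows until $I_n=I_{N-n}$. Explicit functions that do this are given in
Eqs.~(\ref{In}) and (\ref{rhon}). The second half of the crystal is the mirror
image of the first, $\theta_n(z)=\theta_{N-n}(d_N-z)$. As in the time reversal
argument of Ref.~\cite{Gorshkov}, the output is then an overlap,
\begin{equation}
A=\sum_{n=0}^Na_n(d_N/2)\,a_{N-n}(d_N/2)=\Lambda_N.
\label{overlap}
\end{equation}
Optimality follows by showing that no choice of phases loses less in the two
outer slabs.

Much of the improvement is available with simple means. Take $d=4$, three
electrode pairs covering the depths $[0,1]$, $[1,3]$ and $[3,4]$, and run the
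ordinary SEMM sequence twice. Reversing the polarity of the second Stark pulse
of a cycle changes the net phase from $0$ to $\pm\pi$. We do this in the third
segment during the first cycle, and in the first segment during the second
cycle. The phases $(\theta_0,\theta_1,\theta_2)$ in the three segments are
$(0,0,\pi)$, $(0,0,0)$ and $(0,\pi,\pi)$, and Eq.~(\ref{prop}) gives
\begin{equation*}
e^{2}A=\!\int_0^1\!(1-z)\dd z+\!\int_1^3\!(z-1)\dd z+\!\int_3^4\!(7-z)\dd z=6.
\end{equation*}
Thus $\eta=36/e^4\approx65.9\%$. One field direction and two subgroups are
enough here, because phases $0$ and $\pi$ always give zero overlap with phases
$\pm\pi/2$. This version needs no symmetry beyond that used in SEMM.

We next examine departures from the ideal case. Errors of at most $\delta$ on
the differences $\theta_n-\theta_m$ change $A$ by at most $Nd\,\delta$. The
optimal phases are piecewise continuous, so a finite number of electrodes comes
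arbitrarily close to $\eta_N$. Segments should be long compared to the
electrode gap, which favors thin crystals and waveguides. The fields are small:
with the coefficient of 27 kHz/(V/cm) of Eu$^{3+}$:\YSO{} \cite{Macfarlane}, a
phase $\pi$ takes 19 V/cm during 1 $\mu$s.

If each cycle multiplies the coherences by $\sqrt\gamma$, then $a_n$ is
multiplied by $\gamma^{n/2}$ and the efficiency is $\gamma^N\eta_N$. Two cycles
are better than one for $\gamma>0.77$, or $\gamma>0.83$ with three segments.
Homogeneous dephasing gives $\gamma=e^{-4T/T_2}$. At equal storage time $2NT$
this is the same loss as in SEMM, but the input window is $N$ times shorter.

The ASE leaves at most $e^{Nd}$ excitations per temporal mode in the odd
coherences, about 350 for the optimal two cycle sequence. This must remain
small compared to the number of ions per mode. For large $N$, a strong phase
gradient in the inverted windows, in the spirit of Ref.~\cite{McAuslan},
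reduces this number to $N(e^d-1)$. Equation~(\ref{channel}) also assumes exact
echo cancellation and no population left by the $\pi$ pulses or by decay. These
two noise sources are present in SEMM and grow with $N$. We do not quantify
them here, and they will probably set the best $N$ in an experiment.

The same phases apply to AFC memories under Stark control
\cite{Horvath,Craiciu}. In the limit of high finesse, the successive comb
echoes obey Eq.~(\ref{prop}), with $d$ the average optical depth.
Table~\ref{tab} then gives the best forward efficiency of the $N$th echo,
without any $\pi$ pulse or inversion.

In conclusion, the 54\% limit is the first term of a sequence of exact bounds
$\eta_N$ that tends to one, and each bound is reached by repeating SEMM with
segmented electrodes. To our knowledge, this is the first echo protocol that
approaches unit efficiency on an unprepared line without a cavity or backward
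retrieval. It preserves the multimode character of SEMM and its absence of
noise for ideal pulses. The three segment sequence offers a direct experimental
test.

\onecolumngrid
\section*{Supplemental material}

\subsection*{Propagation and noise}

We use the linearized Maxwell--Bloch equations of
Refs.~\cite{Ledingham,McAuslan}, in retarded time, for $n_s$ equal subgroups.
Let $\hat P_j(z,\Delta)$ be the bosonic operator of subgroup $j$ at detuning
$\Delta$. It is the atomic lowering operator in ground state windows and the
raising operator in inverted ones, so that an ideal $\pi$ pulse leaves it
unchanged. With $\delta_j$ the Stark shift, we have in the ground state
\begin{equation}
\partial_t\hat P_j=-i(\Delta+\delta_j)\hat P_j+\frac{\hat a}{\sqrt{2\pi n_s}},
\qquad
\partial_z\hat a=-\sum_j\int\frac{\hat P_j\,\dd\Delta}{\sqrt{2\pi n_s}}.
\end{equation}
In an inverted window, $\Delta+\delta_j$ changes sign, $\hat a$ is replaced by
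$\hat a^\dagger$, and the right side of the second equation changes sign. Let
$s=\pm1$ in ground and inverted windows, $\xi(t)=\int_0^ts\,\dd t'$ and
$\varphi_j=\int_0^ts\,\delta_j\,\dd t'$. The operators
\begin{equation}
\hat B_j(z,\xi)=\int\frac{\dd\Delta}{\sqrt{2\pi}}\,
e^{i\Delta[\xi(t)-\xi]+i\varphi_j}\hat P_j
\end{equation}
are independent bosonic modes for different $z$, $\xi$ and $j$. Define the unit
vector $\bm v$ with components $e^{i\varphi_j}/\sqrt{n_s}$. In the ground
state,
$\partial_t\hat{\bm B}=\delta(\xi-\xi(t))\,\hat a\,\bm v$ and
$\partial_z\hat a=-\bm v^\dagger\hat{\bm B}(z,\xi(t))$, and similarly in
inverted windows. Each mode $\xi$ thus interacts once per window, independently
of the others. Integrating across this instant, with $\hat{\bm B}$ the value
just before it, gives
\begin{align}
\text{ground:}\quad&\hat{\bm B}\to\hat{\bm B}+\hat a\,\bm v,&
\partial_z\hat a&=-\hat a/2-\bm v^\dagger\hat{\bm B},\label{ground}\\
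\text{inverted:}\quad&\hat{\bm B}\to\hat{\bm B}+\hat a^\dagger\bm v,&
\partial_z\hat a^\dagger&=\hat a^\dagger/2+\bm v^\dagger\hat{\bm B}.\label{inv}
\end{align}
A high finesse comb makes $\hat{\bm B}$ periodic in $\xi$, and so repeats
Eq.~(\ref{ground}) once per comb period.

In our sequence, $\bm v_n$ has components $e^{i\sigma\theta_n}/2$ in ground
state window $n$, so that $\bm v_n^\dagger\bm v_m=\cos(\theta_n-\theta_m)$. In
inverted windows the components have the form $i\tau e^{i\sigma\theta}/2$, and
$\bm v$ is orthogonal to every $\bm v_n$. Equations~(\ref{ground}) and
(\ref{inv}) therefore act on separate sets of modes. The first is a passive
transformation and gives Eq.~(\ref{prop}). All its inputs other than the signal
are in the vacuum, which proves Eq.~(\ref{channel}).

By Eq.~(\ref{inv}), an inverted window emits $(e^d-1)(n_B+1)$ photons, where
$n_B$ is the occupation of one normalized odd mode, and it adds as many odd
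excitations. If $\bar n$ is their total number, $\bar n+1$ grows by at most a
factor $e^d$ per cycle. If the $\sigma$ phase in the $n$th inverted window is
set to $nqz$, different windows are coupled through $\cos[(n-m)qz]$. This
averages to zero as $q\to\infty$, and $\bar n\to N(e^d-1)$.

For arbitrary unit vectors $\bm v_n(z)$, the amplitudes
$\bm a=(a_0,\dots,a_N)$ obey $\bm a'=-M\bm a$. Here $M$ is lower triangular,
with $M_{nn}=1/2$ and $M_{nm}=\bm v_n^\dagger\bm v_m$ for $m<n$. This also
covers local unitary operations on the subgroups, which only redefine the
$\bm v_n$. We use two properties of the transfer matrix $U$ of a slab.

(i) $M+M^\dagger$ is a Gram matrix, so $\|U\|\le1$. Duhamel's formula then
gives $|\delta A|\le\int\|\delta M\|\,\dd z\le Nd\,\delta$ for the phase errors
of the main text.

(ii) Let $\Pi$ be the permutation $n\to N-n$. For a slab $[z_1,z_2]$,
$\Pi U^\dagger\Pi$ is the transfer matrix of the slab with vectors
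$\bm v_{N-n}(z_1+z_2-z)$. This follows from
$(\Pi M^\dagger\Pi)_{nm}=\bm v_{N-n}^\dagger\bm v_{N-m}$ for $m<n$, and it
gives the first equality in Eq.~(\ref{overlap}).

\subsection*{Laguerre polynomials}

We use the identities \cite{Szego}
\begin{equation}
L_n'=-\sum_{j<n}L_j,\qquad n(L_{n-1}-L_n)=z\sum_{j<n}L_j.
\label{ident}
\end{equation}
The first one verifies Eq.~(\ref{lag}). Since the zeros interlace, $L_n>0$ on
$[0,\zeta]$ for $n<N$, and $L_N$ decreases there. From the coefficients of
$L_N$, the sums of the inverse squares and inverse cubes of its zeros are
$N(N+1)/2$ and $N(N+1)(2N+1)/6$. Their ratio bounds the smallest zero:
$\zeta\le3/(2N+1)$.

Set $l_n=L_n(\zeta)$, $e_n=l_{n-1}-l_n$ for $1\le n\le N$, and
$\epsilon=e_N=l_{N-1}$. By Eq.~(\ref{ident}), $e_n$ is $\zeta$ times the mean
of $l_0,\dots,l_{n-1}$. Hence $e_n$ is positive and decreasing, $ne_n$ is
increasing, and $l_n$ is convex, from $l_0=1$ to $l_N=0$. It follows that
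\begin{equation}
\epsilon\le1/N,\qquad(N-n)\epsilon\le l_n\le1-n/N.
\label{b1}
\end{equation}
Convexity also gives $l_j\ge\max(1-j\zeta,0)$. Comparing the sum with an
integral by the trapezoidal rule, $\sum_{j<N}l_j\ge1/2+1/(2\zeta)$, and so
$\epsilon\ge(1+\zeta)/(2N)$. As $e_1=\zeta$, we obtain
\begin{equation}
\kappa_n\equiv\frac{e_n}{\epsilon}\le\min\left(\frac{3N}{N+2},\frac Nn\right).
\label{b2}
\end{equation}

\subsection*{Upper bound on the efficiency}

We first show that the slab $[0,\zeta]$ transmits a total intensity of at most
$\Lambda_N$, for any vectors $\bm v_n(z)$. Let
$\bm b_n=\sum_{m\le n}a_m\bm v_m$ and $f_n(z)=\|\bm b_n(z)\|$, so that
$f_0=e^{-z/2}$. For $n\ge1$,
$a_n(z)=-\int_0^ze^{-(z-z')/2}\bm v_n^\dagger\bm b_{n-1}\,\dd z'$. The triangle
inequality then gives
\begin{equation}
f_n\ge Sf_{n-1},\qquad
(Sf)(z)=f(z)-\int_0^ze^{-(z-z')/2}f(z')\,\dd z'.
\label{S}
\end{equation}
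By Eq.~(\ref{ident}), $S^nf_0=e^{-z/2}L_n$. Let $\psi=S^Nf_0$, and let $S^*$ be
the adjoint of $S$ on $L^2(0,\zeta)$.

The operator $S$ does not preserve positivity, but $S^{*k}\psi\ge0$ for
$0\le k\le N$. To see this, note that the reflection $x=\zeta-z$ turns $S^*$
into $S$, and $\psi$ into $e^{-x/2}p(x)$ with
$p(x)=e^{x-\zeta/2}L_N(\zeta-x)$. This function $p$ increases from $p(0)=0$.
The reflected $\psi$ is thus a positive superposition of delayed copies of
$f_0$. Since $S$ commutes with delays,
\begin{equation}
S^k\big[e^{-x/2}p\big]=e^{-x/2}\int_0^xL_k(x-x')\,p'(x')\,\dd x'\ge0
\quad\text{on }[0,\zeta].
\end{equation}
We may therefore apply Eq.~(\ref{S}) $N$ times under the scalar product:
\begin{equation}
\langle\psi,f_N\rangle\ge\langle S^*\psi,f_{N-1}\rangle\ge\dots\ge
\langle S^{*N}\psi,f_0\rangle=\|\psi\|^2.
\end{equation}
The Cauchy--Schwarz inequality gives
$\|f_N\|^2\ge\|\psi\|^2=1-\Lambda_N$. Equation~(\ref{cons}) holds with
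$\rho_n=f_n^2$ and $I_n=|a_n|^2$. Summing it over $n$ gives
$\|\bm a(\zeta)\|^2=1-\|f_N\|^2\le\Lambda_N$.

For $d\ge2\zeta$, write $A=\langle N|U_3U_2U_1|0\rangle$, where $U_1$ and $U_3$
describe the outer slabs of depth $\zeta$. We have just shown that
$\|U_1|0\rangle\|^2\le\Lambda_N$. By (ii), the same bound holds for
$\|U_3^\dagger|N\rangle\|^2$, and by (i), $|A|\le\Lambda_N$.

For $d<2\zeta$ and $N\ge2$, the Cauchy--Schwarz inequality gives
$|A|^2\le(1-e^{-d})\int_0^d\rho_{N-1}\,\dd z\le(1-e^{-d})^2$. Since
$\zeta\le3/5$, we have $|A|<0.70$, whereas
$\Lambda_N\ge e^{-\zeta}(1+\zeta^2)>0.74$. For $N=1$, direct integration gives
$|A|\le de^{-d/2}\le2/e=\Lambda_1$. Hence $\eta\le\Lambda_N^2$ in all cases.

\subsection*{Construction of the lossless slab}

For $N=1$ this slab is absent, so let $N\ge2$. Put $Y=e^{z-\zeta}$, which runs
from $1$ to $1/\epsilon$, and measure $I_n$ and $\rho_n$ in units of
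$e^{-\zeta}$. For $1\le n\le N-1$, define the constants
\begin{equation}
h=\frac{1-\epsilon}{1+\epsilon},\quad c=\frac{\epsilon}{2h},\quad
D_n=l_{n-1}^2-l_n^2,\quad G_n=e_n^2+hD_n,\quad g_n=G_{N-n}-G_n,\quad
W_n=-\sum_{j=1}^ng_j,
\end{equation}
with $W_0=0$. Note that $W_{N-1}=0$. With
\begin{equation}
\omega=\frac{Y-1}{Y(1-\epsilon^2)},\qquad
y=\frac{1-\epsilon^2Y^2}{Y(1-\epsilon^2)},
\end{equation}
we take $I_0=1/Y$, $I_N=\epsilon^2Y$, $\rho_N=0$, and
\begin{align}
I_n&=e_n^2+\omega\left[(1-\epsilon^2Y)D_n+c(Y-1)g_n\right],
&&1\le n\le N-1,\label{In}\\
\rho_n&=y\,l_n^2+\omega(Y+1)(\epsilon^2+cW_n),
&&0\le n\le N-1.\label{rhon}
\end{align}
These functions join Eq.~(\ref{lag}) at $Y=1$. They satisfy Eq.~(\ref{cons}),
because $\rho_0=I_0$, $\rho_{N-1}=I_N$,
$Y\partial_Y[\omega(1-\epsilon^2Y)]=y$ and
$Y\partial_Y[\omega(Y-1)]=\omega(Y+1)$. At $Y=1/\epsilon$ they give
$I_0=I_N=\epsilon$ and $I_n=(G_n+G_{N-n})/2$, which is the required symmetry.
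Equation~(\ref{tri}) is an equality for $n=0$ and $n=N$. It remains to prove it
for $1\le n\le N-1$.

We need two estimates. First, $G_n$ is positive and decreasing, and
$e_1\le1-\epsilon$. With Eqs.~(\ref{b1}) and (\ref{b2}),
\begin{equation}
\frac{|g_n|}{h}\le\frac{G_1}{h}=2e_1+\frac{2\epsilon e_1^2}{1-\epsilon}
\le2(1+\epsilon)e_1\le6\epsilon.
\label{b3}
\end{equation}
Second, $e_j$ decreases, so
$W_n\ge h\sum_{j=1}^n(D_j-D_{N-j})=h(1+\epsilon^2-l_n^2-l_{N-1-n}^2)$.
Convexity gives $l_{N-1-n}\le1+\epsilon-l_n$, and therefore
\begin{equation}
cW_n\ge\epsilon(1-l_n)(l_n-\epsilon)\ge0,\qquad
\epsilon^2+cW_n\ge\epsilon\,l_n(1+\epsilon-l_n).
\label{b4}
\end{equation}
In particular $\rho_n>0$ for $n<N$.

Each of the two inequalities (\ref{tri}) defines a convex cone of triples
$(I,\rho,\rho')$, because $\sqrt{\rho\rho'}$ is concave. Write
$X=|\rho-\rho'|$ and $\rho_{\min}=\min(\rho,\rho')$. The lower inequality is
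equivalent to $X\le I+2\sqrt{I\rho_{\min}}$, and the upper one holds if
$I\le X+4\rho_{\min}$. The triple $\Gamma=(e_n^2,l_{n-1}^2,l_n^2)$ satisfies
both. Since $1-y=\omega(1+\epsilon^2Y)$, we have
$(I_n,\rho_{n-1},\rho_n)=y\Gamma+\omega Q(Y)$, where
\begin{equation}
Q(Y)=\Big((1+\epsilon^2Y)e_n^2+(1-\epsilon^2Y)D_n+c(Y-1)g_n,\;
(Y+1)(\epsilon^2+cW_{n-1}),\;(Y+1)(\epsilon^2+cW_n)\Big)
\end{equation}
is affine in $Y$. With $\lambda=(1-\epsilon Y)/(1-\epsilon)\in[0,1]$, this can
be rewritten as
\begin{equation}
(I_n,\rho_{n-1},\rho_n)=\frac{\lambda^2}{Y}\,\Gamma
+\omega\lambda\,\big[Q(1)+2\epsilon\Gamma\big]
+\omega(1-\lambda)\,Q(1/\epsilon).
\label{decomp}
\end{equation}
All coefficients are nonnegative and all three triples have a positive first
entry, so $I_n>0$. It suffices to check the last two triples.

\textit{The triple $Q(1/\epsilon)$.} Up to a positive factor, it has
$I=(G_n+G_{N-n})/2$, $X=|g_n|/(2h)$ and $\rho_{\min}\ge\epsilon$. Let
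$m=\max(n,N-n)\ge N/2$. By Eqs.~(\ref{b1}) and (\ref{b2}),
\begin{equation}
I-X\le G_m\le2e_ml_{m-1}\le
2\,\frac{3N\epsilon}{N+2}\,\frac{N+2}{2N}=3\epsilon\le4\rho_{\min},
\end{equation}
which proves the upper inequality. For $N=2$ we have $X=0$, and the lower one
is trivial. For $N\ge3$ we have $h\ge1/2$, so $X\le2I$. Also
$X\le3\epsilon\le3\rho_{\min}$ by Eq.~(\ref{b3}). Thus
$I+2\sqrt{I\rho_{\min}}\ge(1/2+2/\sqrt6)X\ge X$.

\textit{The triple $Q(1)+2\epsilon\Gamma$.} For $Q(1)$, we have
$X=\epsilon|g_n|/h\le6\epsilon^2$ and $\rho_{\min}\ge2\epsilon^2$. The bounds
$e_n\ge\epsilon$, $D_n\ge3\epsilon^2$ and $\epsilon\le1/2$ give
$I\ge7\epsilon^2/2$. Hence
$I+2\sqrt{I\rho_{\min}}\ge(7/2+2\sqrt7)\epsilon^2\ge X$. The lower inequality
holds for $Q(1)$, and therefore for the sum.

For the upper inequality, $D_n\ge e_n^2$ shows that the first entry of the sum
is at most $2e_nl_{n-1}+2\epsilon e_n^2$. By Eq.~(\ref{b4}), the other two
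entries are at least $2\epsilon(1+\epsilon)l_{n-1}$ and
$2\epsilon(1+\epsilon)l_n$. Using
$(\sqrt{l_{n-1}}+\sqrt{l_n})^2\ge l_{n-1}+3l_n$ and setting $r=e_n/l_{n-1}$, it
is enough to prove
\begin{equation}
\kappa_n+e_nr\le(1+\epsilon)(4-3r).
\end{equation}
Because $ne_n$ increases, $r\le e_n/(e_n+e_{n+1})\le(n+1)/(2n+1)\le2/3$. With
$e_n\le3\epsilon$, this gives $e_nr\le2\epsilon\le\epsilon(4-3r)$. We are left
with $\kappa_n+3r\le4$, which is clear if $\kappa_n\le2$. Otherwise
Eq.~(\ref{b2}) gives $n<N/2$, and Eq.~(\ref{b1}) gives $l_n>N\epsilon/2$. Then
$r\le\kappa_n/(\kappa_n+N/2)\le6/(N+8)$, and
\begin{equation}
\kappa_n+3r\le\frac{3N}{N+2}+\frac{18}{N+8}\le4,
\end{equation}
the last step being equivalent to $N^2-2N+28\ge0$.

Equation~(\ref{tri}) thus holds throughout the slab, and Eq.~(\ref{phase})
defines continuous phases in it. Since $\rho_N=0$, the total intensity is still
$\Lambda_N$ at $z=\zeta-\ln\epsilon=d_N/2$. Equation~(\ref{overlap}) gives
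$A=\Lambda_N$, which completes the proof of Eqs.~(\ref{main}) and
(\ref{depth}).

\end{document}
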